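\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\EFS}{E_{\rm FS}}
\newcommand{\Ec}{E_{\rm corr}}
\newcommand{\Heff}{H_{\rm eff}}
\newcommand{\Hkin}{H_{\rm kin}'}
\newcommand{\tc}{\tilde c}
\newcommand{\ev}[1]{\langle #1\rangle_\Psi}

\begin{document}
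\title{A Short Proof of the Random Phase Approximation\\ for Mean-Field Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the operator form of the random phase approximation, due to Christiansen, Hainzl and Nam, for a three-dimensional Fermi gas in the mean-field regime. We use one Bogolubov transformation instead of two, and we bound all exchange terms at once by taking absolute values in the basis of Slater determinants. The assumptions are unchanged, and the relative error improves from $k_F^{-1/94+\epsilon}$ to $k_F^{-1/5+\epsilon}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Bohm and Pines \cite{BP} proposed the random phase approximation (RPA) to account for the correlations in a dense electron gas which Hartree--Fock theory leaves out. Gell-Mann and Brueckner \cite{GB} computed the resulting correlation energy by summing diagrams. Sawada \cite{Saw} and Sawada--Brueckner--Fukuda--Brout \cite{SBFB} recovered its main part from a quadratic Hamiltonian in which particle-hole pairs play the role of bosons.

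\medskip
In the mean-field regime this picture has been made rigorous. The correlation energy was found to second order in the potential by Hainzl--Porta--Rexze \cite{HPR}, and to all orders for small potentials by Benedikter--Nam--Porta--Schlein--Seiringer \cite{BNPSS20,BNPSS21}. The smallness condition was removed independently by Benedikter--Porta--Schlein--Seiringer \cite{BPSS} and Christiansen--Hainzl--Nam \cite{CHN}. Later work treats the Coulomb potential \cite{CHN23,CHN24}, two dimensions \cite{CL}, and an upper bound in the thermodynamic limit \cite{BLPS}.

\medskip
The main theorem of \cite{CHN} goes beyond the ground state energy. It identifies the Hamiltonian with an explicit effective one, up to unitary equivalence and a two-sided operator error. We know of no other proof of it: the thesis \cite{Chr} outlines the same argument, and the completion of squares in \cite{CHN24} yields only a lower bound. The purpose of this paper is to give a short proof. No result from the works above is assumed.

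\subsection{Model}

Let $B_F=\{p\in\Z^3:|p|\le k_F\}$, $N=|B_F|$ and $\mathbb{T}^3=(\mathbb{R}/2\pi\Z)^3$. On $\mathcal{H}_N=\bigwedge^NL^2(\mathbb{T}^3)$ we study
\begin{equation}
H_N=\sum_{i=1}^N(-\Delta_i)+k_F^{-1}\sum_{i<j}V(x_i-x_j),\qquad V(x)=\frac1{(2\pi)^3}\sum_{k\in\Z^3}\hat V_ke^{ik\cdot x},
\end{equation}
under the assumption
\begin{equation}\label{eq:V}
\hat V_k=\hat V_{-k}\ge0,\qquad\sum_{k\in\Z^3}\hat V_k|k|<\infty .
\end{equation}
The Fermi state $\psi_{\rm FS}$ is the Slater determinant of the plane waves with momenta in $B_F$, and $\EFS=\langle\psi_{\rm FS},H_N\psi_{\rm FS}\rangle$.

Let $c_p$ annihilate the plane wave of momentum $p$. Put $\tc_p=c_p$ for $p\notin B_F$ and $\tc_p=c_p^*$ for $p\in B_F$. Then $n_p=\tc_p^*\tc_p$ detects an \emph{excitation} at $p$, that is, a particle outside $B_F$ or a hole inside it. We assign to it the energy
\[
\omega_p=\bigl||p|^2-\zeta\bigr|\in\{\tfrac12,\tfrac32,\dots\},\qquad\zeta=\lfloor k_F^2\rfloor+\tfrac12 .
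\]
On $\mathcal{H}_N$ there are as many particles outside $B_F$ as holes inside, so
\begin{equation}
\cN_E:=\sum_{p\notin B_F}n_p=\sum_{p\in B_F}n_p,\qquad
\Hkin:=\sum_{i=1}^N(-\Delta_i)-\sum_{p\in B_F}|p|^2=\sum_p\omega_pn_p\ \ge\ \cN_E .
\end{equation}
From now on, sums over $k$ run over $\Z^3_*=\Z^3\setminus\{0\}$. For such $k$ define
\[
L_k=(B_F+k)\setminus B_F,\qquad g_k=\frac{\hat V_kk_F^{-1}}{2(2\pi)^3},\qquad\rho_k=\sum_{j=1}^Ne^{-ik\cdot x_j}=\sum_pc_{p-k}^*c_p .
\]
The interaction equals $\sum_kg_k\rho_k^*\rho_k$ plus a constant, and $\|\rho_k\psi_{\rm FS}\|^2=|L_k|$. Hence
\begin{equation}\label{eq:HN}
H_N=\EFS+\Hkin+\sum_kg_k\bigl(\rho_k^*\rho_k-|L_k|\bigr).
\end{equation}

\subsection{Random Phase Approximation}

For $p\in L_k$ let $b_{k,p}=c_{p-k}^*c_p$. This operator removes a particle-hole pair of energy $2\lambda_{k,p}$, where
\[
\lambda_{k,p}=\tfrac12\bigl(|p|^2-|p-k|^2\bigr)=\tfrac12(\omega_p+\omega_{p-k})\ge\tfrac12 .
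\]
For $i=(k,p)$ and $j=(l,q)$, the canonical anticommutation relations give
\begin{gather}
[b_i,b_j]=0,\qquad[b_i,b_j^*]=\delta_{ij}-\varepsilon_{ij},\qquad[\Hkin,b_i]=-2\lambda_ib_i,\label{eq:CCR}\\
\varepsilon_{ij}=\delta_{p,q}\,\tc_{q-l}^*\tc_{p-k}+\delta_{p-k,q-l}\,\tc_q^*\tc_p .\label{eq:eps}
\end{gather}
In particular $\varepsilon_{ij}=\delta_{p,q}(n_p+n_{p-k})$ if $k=l$. The RPA neglects the \emph{exchange terms} $\varepsilon_{ij}$, as well as the terms of $\rho_k$ which neither create nor remove a pair. What remains is a quadratic bosonic problem.

To state its solution, let $h_k$ be the diagonal matrix on $\ell^2(L_k)$ with entries $\lambda_{k,p}$, and let $P_k$ be the matrix with all entries equal to $g_k$. With $F(x)=\log(1+x)-x\le0$, set
\begin{align}
\widetilde E_k&=\bigl(h_k^{1/2}(h_k+2P_k)h_k^{1/2}\bigr)^{1/2},\\
\Ec&=\frac1\pi\sum_k\int_0^\infty F\Bigl(2g_k\sum_{p\in L_k}\frac{\lambda_{k,p}}{\lambda_{k,p}^2+t^2}\Bigr)\,dt,\\
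\Heff&=\Hkin+2\sum_k\sum_{p,q\in L_k}(\widetilde E_k-h_k)_{pq}\,b_{k,p}^*b_{k,q}.\label{eq:Heff}
\end{align}

\subsection{Main Results}

\begin{thm}[Operator Form of the RPA]\label{thm:main}
Assume \eqref{eq:V} and let $k_F\ge3$. There is a unitary operator $\cU$ on $\mathcal{H}_N$ such that
\[
\cU H_N\cU^*=\EFS+\Ec+\Heff+\cE,
\]
where, for every $\epsilon>0$ and with a constant depending only on $V$ and $\epsilon$,
\begin{equation}\label{eq:main}
\pm\cE\le C_\epsilon\,k_F^{-\frac15+\epsilon}\bigl(k_F^{-1}\cN_E\Hkin+\Hkin+k_F\bigr).
\end{equation}
\end{thm}

This is \cite[Theorem 1.1]{CHN} with $\frac15$ in place of $\frac1{94}$. The same improvement carries over to \cite[Theorem 1.3]{CHN}.

\begin{cor}[Ground State Energy]\label{cor:gse}
Assume \eqref{eq:V}. For every $\epsilon>0$, as $k_F\to\infty$,
\[
\inf\sigma(H_N)=\EFS+\Ec+O\bigl(k_F^{4/5+\epsilon}\bigr).
\]
\end{cor}

\begin{rmk}
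In a normalized eigenvector of $\cN_E$ with kinetic energy $\langle\Hkin\rangle=O(k_F)$, the expectation of $\cE$ is $O(k_F^{4/5+\epsilon})$. This gives the energy expansions for excited states in \cite[Theorems 1.4 and 1.5]{CHN}. Our $\cU$ differs from the unitary of \cite{CHN}. We neither need nor reprove the bound on transformed eigenstates in the last sentence of \cite[Theorem 1.2]{CHN}.
\end{rmk}

\subsection{Proof Strategy}

We keep the framework of \cite{CHN}: the pairs $b_{k,p}$ are treated individually, the kinetic energy enters through the exact commutator in \eqref{eq:CCR}, and errors are collected by Duhamel's formula. Three changes shorten the argument.

\subsubsection*{One Transformation}

The bosonic problem is solved by the change of variables $\widetilde E_k^{1/2}h_k^{-1/2}$. The two transformations of \cite{CHN} implement the two factors of its polar decomposition; \cite{BPSS} also uses two. The logarithm of the orthogonal factor is hard to estimate, and this is the source of the exponent $\frac1{94}$. The full matrix appears in \cite{CHN24}, as a coefficient in a sum of squares.

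We take the logarithm of the full matrix. It is not symmetric, but its entries are non-negative, and this gives all the required bounds in a few lines. The rank-one integral formula that we use comes from \cite{BNPSS20}. The comparison of power series with non-negative entries was applied to the symmetric factor in \cite[Section 7]{CHN}.

\subsubsection*{Gapped Pairs}

We transform only those pairs whose particle and hole both have energy at least $k_F^{2/5}$. The errors of the transformation are then controlled by number operators alone, so no Gronwall estimate involving $\Hkin$ is needed. Gapped number operators were introduced for this problem in \cite{BNPSS21}; see also \cite{BPSS,CL}. The omitted pairs are few, because a circle carries few lattice points. This divisor bound and a volume estimate replace the lattice point asymptotics of \cite{CHN}. Related arithmetic bounds are used in \cite{CHN24,CL}.

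\subsubsection*{Absolute Values}

We do not normal order the exchange terms. Instead we replace every matrix element in the basis of Slater determinants by its absolute value. The coefficients can then be replaced by upper bounds, after which each term is a product of three operators whose order is irrelevant.

\medskip
\textbf{Outline of the Paper.} Section \ref{sec:red} reduces $H_N$ to the gapped pairs, and Section \ref{sec:one} treats the one-body matrices. Section \ref{sec:trans} defines the transformation, and Section \ref{sec:err} bounds its errors. The main results are deduced in Section \ref{sec:end}. The Appendix contains the lattice estimates.

\medskip
\textbf{Notation.} We abbreviate $T=\Hkin$ and $\ev{A}=\langle\Psi,A\Psi\rangle$. Constants $C$ depend only on $V$. We write $A\lesssim B$ if for every $\epsilon>0$ we have $A\le C_\epsilon k_F^\epsilon B$, with $C_\epsilon$ depending only on $V$ and $\epsilon$. We often use that $\sum_kg_k|k|\le Ck_F^{-1}$.

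\section{Reduction to the Gapped Pairs}\label{sec:red}

Put $\Lambda=k_F^{2/5}$ and $\delta=k_F^{-1/5}$, and call $p\in\Z^3$ \emph{gapped} if $\omega_p\ge\Lambda$. Let $M_k$ be the set of $p\in L_k$ such that both $p$ and $p-k$ are gapped, and let $S_k=L_k\setminus M_k$. Define
\begin{equation}
\cN_\Lambda=\sum_{p\text{ gapped}}n_p,\qquad\cW=(\cN_E+1)(\cN_\Lambda+1),\qquad\cM=T+k_F+k_F^{-1}\Lambda\cW .
\end{equation}
Since $\cN_\Lambda\le2\cN_E$, $\Lambda\cN_\Lambda\le T$ and $\cN_E\le T$, we have
\begin{equation}\label{eq:M}
(\cN_\Lambda+1)^2\le2\cW,\qquad\cM\le3\bigl(k_F^{-1}\cN_ET+T+k_F\bigr).
\end{equation}
The following bounds are proved in the Appendix.

\begin{prop}[Lattice Estimates]\label{prop:lattice}
Uniformly in $k\in\Z^3_*$,
\begin{gather}
|L_k|\le Ck_F^2|k|,\qquad\sum_{p\in L_k}\lambda_{k,p}^{-1}\le Ck_F\log k_F,\qquad\sum_{p,q\in L_k}(\lambda_{k,p}+\lambda_{k,q})^{-2}\le Ck_F^2\log k_F,\label{eq:vol}\\
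\sum_{p\in L_k}\lambda_{k,p}^{-2}\lesssim1,\qquad\sum_{p\in S_k}\lambda_{k,p}^{-1}\lesssim\Lambda,\qquad|S_k|\lesssim k_F\Lambda,\qquad\#\{p:\omega_p,\omega_{p-k}<\Lambda\}\lesssim\Lambda^2 .\label{eq:div}
\end{gather}
\end{prop}

We will use two elementary operator bounds. The first is from \cite{HPR}. Since $b_{k,p}^*b_{k,p}=n_pn_{p-k}$, we have $\sum_{p\in L_k}\lambda_{k,p}b_{k,p}^*b_{k,p}\le T$. By the Cauchy--Schwarz inequality, for every $S\subset L_k$,
\begin{equation}\label{eq:kin}
\Bigl(\sum_{p\in S}\|b_{k,p}\Psi\|\Bigr)^2\le\Bigl(\sum_{p\in S}\lambda_{k,p}^{-1}\Bigr)\ev{T}.
\end{equation}

The second is Schur's test in the orthonormal basis $(\psi_I)$ of Slater determinants of plane waves, in which all $n_p$ are diagonal. If $A$ has row sums $r_I=\sum_J|A_{IJ}|$ and column sums $s_J=\sum_I|A_{IJ}|$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:schur}
\|A\Psi\|^2\le\sum_Ir_I\sum_J|A_{IJ}||\Psi_J|^2\le\sum_J|\Psi_J|^2\,s_J\sup_{I:\,A_{IJ}\ne0}r_I .
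\end{equation}
A monomial $\pm\tc_q^*\tc_p$ moves an excitation from its \emph{source} $p$ to its \emph{target} $q$. Suppose that $A$ is a sum of such monomials in which no source and no target is repeated. Then $s_J$ is at most the number of excitations of $\psi_J$ at sources, and $r_I$ is at most the number of excitations of $\psi_I$ at targets.

\begin{prop}\label{prop:red}
Let $\xi_k=\sum_{p\in M_k}(b_{k,p}+b_{-k,-p}^*)$ and $H_0=T+\sum_kg_k\xi_k^*\xi_k$. Then
\[
H_N=\EFS-\sum_kg_k|L_k|+H_0+\cE_{\rm NB},\qquad\pm\cE_{\rm NB}\lesssim\delta\bigl(H_0+k_F+k_F^{-1}\Lambda\cW\bigr).
\]
\end{prop}

\textbf{Proof:} Note that $L_{-k}=-L_k$ and $M_{-k}=-M_k$. Thus $\rho_k=\xi_k+R_k$ with
\[
R_k=B_k+B_{-k}^*+D_k,\qquad B_k=\sum_{p\in S_k}b_{k,p},
\]
where $D_k$ collects the terms $c_{p-k}^*c_p$ with $p$ and $p-k$ both inside or both outside $B_F$. We have $[B_k,B_k^*]\le|S_k|$ by \eqref{eq:CCR}. Hence \eqref{eq:kin} and \eqref{eq:div} give
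\[
B_k^*B_k+B_kB_k^*\lesssim\Lambda(T+k_F).
\]

Each term of $D_k$ moves one excitation, and no source or target is repeated. We split $D_k$ into three parts.
\begin{itemize}
\item The terms with gapped source form an operator $A$ with $s_J\le\cN_\Lambda(J)$ and $r_I\le2\cN_E(I)=2\cN_E(J)$ whenever $A_{IJ}\neq0$. So $A^*A\le2\cW$ by \eqref{eq:schur}.
\item For the terms in which only the target is gapped, $s_J\le2\cN_E(J)$ and $r_I\le\cN_\Lambda(I)=\cN_\Lambda(J)+1$. This gives the same bound.
\item By \eqref{eq:div} there are $\lesssim\Lambda^2$ remaining terms, each of norm at most $1$.
\end{itemize}
Altogether $R_k^*R_k\lesssim\Lambda(T+k_F)+\cW+\Lambda^4$. Since $\Lambda=\delta^{-2}=\delta^3k_F$ and $\Lambda^4=\delta^2k_F^2$, it follows that $\sum_kg_kR_k^*R_k\lesssim\delta^2\cM$. We conclude from \eqref{eq:HN} and
\[
\pm(\rho_k^*\rho_k-\xi_k^*\xi_k)\le\delta\,\xi_k^*\xi_k+(1+\delta^{-1})R_k^*R_k .\tag*{$\square$}
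\]

\section{Analysis of the One-Body Operators}\label{sec:one}

We fix $k$ and mostly omit it from the notation. The restrictions of $h_k$ and $P_k$ to $\ell^2(M_k)$ are again called $h$ and $P$. On $\ell^2(M_k)$ we define
\[
E=\bigl(h^{1/2}(h+2P)h^{1/2}\bigr)^{1/2},\qquad m(t)=2g\sum_{p\in M_k}\frac{\lambda_p}{\lambda_p^2+t},\qquad u_t(p)=\frac{\sqrt{g\lambda_p}}{\lambda_p^2+t}.
\]
Since $E^2-h^2$ has rank one,
\[
(h^2+t)^{-1}-(E^2+t)^{-1}=\frac{2|u_t\rangle\langle u_t|}{1+m(t)},\qquad\frac{\det(E^2+t)}{\det(h^2+t)}=1+m(t).
\]
For $a,b>0$ and $0<|\theta|<1$ we have the standard integrals
\[
a^\theta-b^\theta=\frac{\sin\pi\theta}\pi\int_0^\infty\Bigl(\frac1{b+t}-\frac1{a+t}\Bigr)t^\theta\,dt,\qquad a-b=\frac1\pi\int_0^\infty\log\frac{a^2+t^2}{b^2+t^2}\,dt .
\]
They yield
\begin{equation}\label{eq:power}
E^{2\theta}-h^{2\theta}=\frac{\sin\pi\theta}\pi\int_0^\infty\frac{2|u_t\rangle\langle u_t|}{1+m(t)}\,t^\theta\,dt,\qquad\tr(E-h)=\frac1\pi\int_0^\infty\log\bigl(1+m(t^2)\bigr)\,dt .
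\end{equation}
Thus $E^{2\theta}-h^{2\theta}$ has the sign of $\theta$, both as a quadratic form and entry by entry. For $\theta>0$, dropping $m(t)$ bounds its $(p,q)$ entry by $2g\sqrt{\lambda_p\lambda_q}\,(\lambda_p^{2\theta}-\lambda_q^{2\theta})/(\lambda_p^2-\lambda_q^2)$, read as a limit if $\lambda_p=\lambda_q$. The cases $\theta=\frac12$ and $\theta=\frac14$ give
\begin{equation}\label{eq:entries}
0\le(E-h)_{pq}\le g,\qquad0\le(E^{1/2}h^{-1/2}-1)_{pq}\le\frac{2g}{\lambda_p+\lambda_q}.
\end{equation}
All of this also holds on $\ell^2(L_k)$ for $\widetilde E$, with $m$ replaced by the corresponding sum $\widetilde m$ over $L_k$.

\begin{prop}[The Kernel]\label{prop:kernel}
There is a real matrix $\Gamma$ on $\ell^2(M_k)$ such that
\begin{equation}\label{eq:Gamma}
e^\Gamma=E^{1/2}h^{-1/2},\qquad0\le\Gamma_{pq}\le\frac{2g}{\lambda_p+\lambda_q}.
\end{equation}
The symmetric matrices
\[
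\alpha_s=e^{-s\Gamma^\top}(h+2P)e^{-s\Gamma},\qquad\beta_s=e^{s\Gamma}he^{s\Gamma^\top}
\]
satisfy $\alpha_1=\beta_1=E$. For $0\le s\le1$, all entries of $\alpha_s-h$ and $\beta_s-h$ are $\lesssim g$ in absolute value.
\end{prop}

\textbf{Proof:} Let $Z=1-h^{1/2}E^{-1/2}=h^{1/2}(h^{-1/2}-E^{-1/2})$. By \eqref{eq:power} with $\theta=-\frac14$, the entries of $Z$ are non-negative and $0<E^{-1/2}\le h^{-1/2}$. As $Z$ is similar to $1-h^{1/4}E^{-1/2}h^{1/4}$, its spectrum lies in $[0,1)$. Therefore
\[
\Gamma=\sum_{j\ge1}Z^j/j
\]
converges, has non-negative entries, and satisfies $e^{-\Gamma}=1-Z=h^{1/2}E^{-1/2}$. This gives $\alpha_1=\beta_1=E$. Comparing power series, we see that for $|s|\le1$ the entries of $\Gamma$ and of $e^{s\Gamma}-1$ are bounded in absolute value by those of $e^\Gamma-1$. By \eqref{eq:entries} these are at most $2g/(\lambda_p+\lambda_q)$.

With $Y=e^{-s\Gamma}-1$ we have
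\[
\alpha_s-h=(hY)^\top+(1+Y)^\top hY+2(1+Y)^\top P(1+Y).
\]
The entries of $hY$ and $P$ are at most $2g$ in absolute value. The column sums of $1+Y$ are at most $1+2g\sum_p\lambda_p^{-1}\lesssim1$ by \eqref{eq:vol}. This proves the bound for $\alpha_s$. For $\beta_s$, take $Y=e^{s\Gamma^\top}-1$ and omit $P$. $\hfill\square$

\medskip
Let $\Heff^\Lambda$ be defined as in \eqref{eq:Heff}, with $M_k$ and $E_k$ in place of $L_k$ and $\widetilde E_k$.

\begin{prop}[Removal of the Gap]\label{prop:gap}
We have $T\le\Heff\lesssim T$ and
\[
\pm(\Heff-\Heff^\Lambda)\lesssim\delta T,\qquad\Bigl|\Ec+\sum_kg_k|L_k|-\sum_k\tr(E_k-h_k)\Bigr|\lesssim\Lambda .
\]
\end{prop}

\textbf{Proof:} Put $\sigma_k=\sum_{p\in L_k}\lambda_{k,p}^{-1}\lesssim k_F$ and $\tau_k=\sum_{p\in S_k}\lambda_{k,p}^{-1}\lesssim\Lambda$. From $\widetilde E\ge h$, \eqref{eq:entries} and \eqref{eq:kin} we get
\[
0\le\Heff-T\le2\sum_kg_k\sigma_kT\lesssim T .
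\]
For $p,q\in M_k$, the formulas \eqref{eq:power} for $E_{pq}$ and $\widetilde E_{pq}$ differ only in the factors $(1+m)^{-1}$ and $(1+\widetilde m)^{-1}$. Since $0\le\widetilde m-m\le2g\tau$, we have $|\widetilde E_{pq}-E_{pq}|\le2g^2\tau$. The remaining entries of $\widetilde E-h$ have $p$ or $q$ in $S_k$ and are at most $g$. So \eqref{eq:kin} gives
\[
\pm(\Heff-\Heff^\Lambda)\le4\sum_k\bigl(g_k^2\tau_k\sigma_k+g_k\sqrt{\tau_k\sigma_k}\bigr)T\lesssim\sqrt{\Lambda/k_F}\;T\le\delta T .
\]
Finally, $\frac1\pi\int_0^\infty\widetilde m(t^2)\,dt=g|L_k|$, so $\Ec+\sum_kg_k|L_k|=\sum_k\tr(\widetilde E_k-h_k)$ by \eqref{eq:power}. Moreover,
\[
0\le\tr(\widetilde E-h)-\tr(E-h)\le\frac1\pi\int_0^\infty(\widetilde m-m)(t^2)\,dt=g|S_k|,
\]
and $\sum_kg_k|S_k|\lesssim\Lambda$ by \eqref{eq:div}. $\hfill\square$

\section{The Quasi-Bosonic Bogolubov Transformation}\label{sec:trans}

In this section and the next, the indices $i,j,a,a'$ denote pairs $(k,p)$ with $k\in\Z^3_*$ and $p\in M_k$. For $i=(k,p)$ we write $\bar\imath=(-k,-p)$. The matrices of Section \ref{sec:one} are regarded as block-diagonal matrices in these indices, with one block for each $k$. Each of them satisfies $A_{\bar\imath\bar\jmath}=A_{ij}$. Define
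\[
x_i=b_i+b_{\bar\imath}^*,\qquad y_i=b_i-b_{\bar\imath}^*,\qquad Q(A,B)=\frac12\sum_{i,j}\bigl(A_{ij}x_i^*x_j+B_{ij}y_i^*y_j\bigr).
\]
Note that $x_i^*=x_{\bar\imath}$ and $y_i^*=-y_{\bar\imath}$. Our transformation is
\begin{equation}\label{eq:K}
\cU=e^{\cK},\qquad\cK=\frac14\sum_{i,j}\Gamma_{ij}\,(y_i^*x_j-x_j^*y_i)=\frac14\sum_{i,j}\Gamma_{ij}\,(y_i^*x_j+x_jy_i^*).
\end{equation}
The series converges in norm, since $|M_k|\le N$ and $\sum_kg_k<\infty$. The first expression shows that $\cK^*=-\cK$. We follow the conjugation by $e^{s\cK}$ along the family
\[
H_s=T+Q(\alpha_s-h,\beta_s-h),\qquad0\le s\le1 .
\]
At $s=0$ this is $T+Q(2P,0)$, the operator $H_0$ of Proposition \ref{prop:red}.

\begin{prop}\label{prop:duhamel}
Expand $[\cK,Q(\alpha_s-h,\beta_s-h)]$ by the Leibniz rule and \eqref{eq:CCR}, and let $\cR_s$ be the sum of the terms which contain an $\varepsilon$. Then
\begin{equation}\label{eq:duhamel}
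\cU H_0\cU^*=H_1+\int_0^1e^{(1-s)\cK}\cR_se^{-(1-s)\cK}\,ds .
\end{equation}
Moreover,
\begin{equation}\label{eq:H1}
0\le\Heff^\Lambda+\sum_k\tr(E_k-h_k)-H_1\le Ck_F^{-1}\cN_\Lambda .
\end{equation}
\end{prop}

\textbf{Proof:} Write $\equiv$ for equality up to the terms containing an $\varepsilon$. By \eqref{eq:CCR},
\[
[x_i,y_j^*]\equiv2\delta_{ij},\qquad[x_i,x_j]\equiv0,\qquad[y_i,y_j]\equiv0 .
\]
The second expression in \eqref{eq:K} then gives $[\cK,x]\equiv-\Gamma x$ and $[\cK,y^*]\equiv\Gamma^\top y^*$. Taking adjoints gives the same relations for $x^*$ and $y$. Hence
\[
[\cK,Q(A,B)]\equiv Q(-\Gamma^\top A-A\Gamma,\ \Gamma B+B\Gamma^\top).
\]
Next, $[T,x_i]=-2\lambda_iy_i$ and $[T,y_i]=-2\lambda_ix_i$. The first expression in \eqref{eq:K} therefore gives the exact identity
\[
[\cK,T]=Q(-\Gamma^\top h-h\Gamma,\ \Gamma h+h\Gamma^\top).
\]
This operator is bounded by \eqref{eq:Gamma}, so $\cK$ and $e^{s\cK}$ act boundedly on the domain of $T$. Since $\partial_s\alpha_s=-\Gamma^\top\alpha_s-\alpha_s\Gamma$ and $\partial_s\beta_s=\Gamma\beta_s+\beta_s\Gamma^\top$, the two formulas add up to
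\[
[\cK,H_s]=\partial_sH_s+\cR_s .
\]
Integrating the derivative of $e^{(1-s)\cK}H_se^{-(1-s)\cK}$ proves \eqref{eq:duhamel}.

We have $H_1=T+Q(E-h,E-h)$ and $x_i^*x_j+y_i^*y_j=2b_i^*b_j+2b_{\bar\imath}b_{\bar\jmath}^*$. Relabeling the last term and using \eqref{eq:CCR}, we find
\[
H_1=\Heff^\Lambda+\sum_k\tr(E_k-h_k)-\sum_k\sum_{p\in M_k}(E_k-h_k)_{pp}\,(n_p+n_{p-k}).
\]
Now \eqref{eq:H1} follows from \eqref{eq:entries}. $\hfill\square$

\section{Exchange Terms and Gronwall Estimate}\label{sec:err}

\subsection{Estimation of the Exchange Terms}

For an operator $A$ and a vector $\Psi$, let $A^\circ$ and $\Psi^\circ$ be obtained by replacing each entry in the basis $(\psi_I)$ by its absolute value. Entry by entry, $(AB)^\circ\le A^\circ B^\circ$ and $(A+B)^\circ\le A^\circ+B^\circ$. Also $|\ev{A}|\le\langle\Psi^\circ,A^\circ\Psi^\circ\rangle$, and diagonal operators have the same expectation in $\Psi$ and in $\Psi^\circ$.

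\begin{prop}\label{prop:exchange}
For $0\le s\le1$ we have $\pm\cR_s\lesssim k_F^{-1}\cW$.
\end{prop}

\textbf{Proof:} Let $A$ stand for $\alpha_s-h$ or $\beta_s-h$, and $b^\natural$ for $b$ or $b^*$. In the Leibniz rule, one pair operator from $Q$ is commuted with one from $\cK$, and the other two remain as factors. So, up to numerical coefficients, $\cR_s$ consists of a fixed number of sums of the form
\begin{equation}\label{eq:form}
\sum_{i,j,a,a'}A_{ij}\,\Gamma_{aa'}\;b_i^\natural\,\varepsilon_{ja}\,b_{a'}^\natural .
\end{equation}
Here the three operators may stand in any order, their indices may carry bars, $\varepsilon$ may be replaced by its adjoint, and $\Gamma$ by $\Gamma^\top$.

Consider the part of \eqref{eq:form} with $i,j$ in block $k$ and $a,a'$ in block $l$. Proposition \ref{prop:kernel} gives $|A_{ij}|\lesssim g_k$ and $\Gamma_{aa'},\Gamma_{a'a}\le2g_l\lambda_{a'}^{-1}$. After we take absolute values and insert these bounds, the sum factorizes. It is entrywise $\lesssim g_kg_l$ times the product, in some order, of
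\[
X_1=\sum_{p\in M_k}b_{k,p}^\circ,\qquad X_2=\sum_{p\in M_k}\sum_{q\in M_l}\varepsilon_{(k,p),(l,q)}^\circ,\qquad X_3=\sum_{q\in M_l}\lambda_{l,q}^{-1}\,b_{l,q}^\circ
\]
or their adjoints. Bars only change the signs of $k$ and $l$ in these factors.

We estimate the factors on the eigenspace $\{\cN_\Lambda=n\}$. Since $b_{k,p}$ has at most one non-zero entry in each row and column,
\begin{equation}\label{eq:bb}
\sum_{p\in M_k}(b_{k,p}^\circ)^*b_{k,p}^\circ=\sum_{p\in M_k}b_{k,p}^*b_{k,p}\le\cN_\Lambda .
\end{equation}
By the Cauchy--Schwarz inequality and Proposition \ref{prop:lattice}, the norms of $X_1$ and $X_3$ are thus $\lesssim k_F|k|^{1/2}n^{1/2}$ and $\lesssim n^{1/2}$, respectively. Both lower $\cN_\Lambda$ by $2$, so their adjoints obey the same bounds with $n+2$ in place of $n$. The monomials \eqref{eq:eps} which make up $X_2$ have gapped sources and targets, none of them repeated. Hence $X_2$ preserves $\cN_\Lambda$, and its norm is at most $n$ by \eqref{eq:schur}.

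In any order, the product therefore shifts $\cN_\Lambda$ by a fixed amount of size at most $4$, and has norm $\lesssim k_F|k|^{1/2}(n+1)^2$ on $\{\cN_\Lambda=n\}$. Taking its expectation in $\Psi^\circ$ and summing over $k$ and $l$, we obtain
\[
|\ev{\cR_s}|\lesssim\sum_{k,l}g_kg_l\,k_F|k|^{1/2}\,\ev{(\cN_\Lambda+1)^2}\lesssim k_F^{-1}\ev{\cW}.\tag*{$\square$}
\]

\subsection{Propagation of the Number Operators}

\begin{prop}\label{prop:gronwall}
For $|s|\le1$ we have $e^{s\cK}\cW e^{-s\cK}\lesssim\cW$.
\end{prop}

\textbf{Proof:} Up to terms which commute with $\cN_E$ and $\cN_\Lambda$, the generator $\cK$ equals $\cY^*-\cY$ with
\[
\cY=\frac12\sum_{i,j}\Gamma_{ij}\,b_{\bar\imath}b_j .
\]
This operator maps the joint eigenspace $\{\cN_E=\ell,\ \cN_\Lambda=n\}$ into $\{\cN_E=\ell-2,\ \cN_\Lambda=n-4\}$, and it vanishes there unless $2\ell\ge n\ge4$. We apply the Cauchy--Schwarz inequality in each block and use \eqref{eq:bb} twice. By \eqref{eq:Gamma} and \eqref{eq:vol}, the norm of $\cY$ on this eigenspace is at most
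\[
n\sum_k\|\Gamma_k\|_{\rm HS}\le Cn\sqrt{\log k_F}.
\]
On the same space,
\[
\cW^{-1/2}[\cY,\cW]\cW^{-1/2}=(r^{1/2}-r^{-1/2})\,\cY,\qquad1\le r:=\frac{(\ell+1)(n+1)}{(\ell-1)(n-3)}\le1+\frac Cn .
\]
Different eigenspaces have orthogonal images, so $\pm[\cK,\cW]\le C\sqrt{\log k_F}\,\cW$. Gronwall's lemma gives the claim, because $e^{C\sqrt{\log k_F}}\lesssim1$. $\hfill\square$

\section{Conclusion of the Main Results}\label{sec:end}

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Step 1:} By Propositions \ref{prop:exchange} and \ref{prop:gronwall}, the integral in \eqref{eq:duhamel} is bounded on both sides by $\lesssim k_F^{-1}\cW\le\delta^2\cM$. Together with \eqref{eq:H1} and Proposition \ref{prop:gap}, this gives
\begin{equation}\label{eq:step1}
\cU H_0\cU^*=\Heff+\Ec+\sum_kg_k|L_k|+\cE_0,\qquad\pm\cE_0\lesssim\delta\cM .
\end{equation}

\textbf{Step 2:} We have $\Heff\lesssim T$, $\Ec\le0$ and $\sum_kg_k|L_k|\le Ck_F$. So \eqref{eq:step1} also shows that $\cU H_0\cU^*\lesssim\cM$. Propositions \ref{prop:red} and \ref{prop:gronwall} now yield
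\[
\pm\,\cU\cE_{\rm NB}\cU^*\lesssim\delta\,\cU\bigl(H_0+k_F+k_F^{-1}\Lambda\cW\bigr)\cU^*\lesssim\delta\cM .
\]
Hence, with $\cE=\cE_0+\cU\cE_{\rm NB}\cU^*$,
\begin{equation}\label{eq:final}
\cU H_N\cU^*=\EFS+\Ec+\Heff+\cE,\qquad\pm\cE\lesssim\delta\cM .
\end{equation}
By \eqref{eq:M} this implies \eqref{eq:main}. $\hfill\square$

\subsection{Proof of Corollary \ref{cor:gse}}

The trial state $\cU^*\psi_{\rm FS}$ gives the upper bound. For the lower bound, let $k_F$ be large. In \eqref{eq:final}, the part of the error proportional to $T$ is absorbed by $\Heff\ge T$. Undoing the conjugation with Proposition \ref{prop:gronwall}, we get
\[
\EFS+\Ec-H_N\lesssim\delta\cM .
\]
It remains to show that $\ev{\cM}\le Ck_F$ for a normalized ground state $\Psi$. We use the double commutator method of \cite[Section 10.2]{CHN}; see also \cite[Section 3]{CL}, where a gap in that argument is pointed out and repaired.

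By \eqref{eq:HN} we have $T\le H_N-\EFS+Ck_F$. The eigenvalue of $\Psi$ is at most $\EFS$, so $\ev{\cN_E}\le\ev{T}\le Ck_F$. With $w=(\cN_E+1)^{1/2}$, the eigenvalue equation gives
\[
\ev{w^2T}\le\ev{w(H_N-\EFS+Ck_F)w}\le Ck_F\ev{w^2}+\frac12\sum_kg_k\bigl|\ev{[w,[w,\rho_k^*\rho_k]]}\bigr| .
\]
The double commutator has entries $(w_I-w_J)^2(\rho_k^*\rho_k)_{IJ}$. These vanish unless $|w_I^2-w_J^2|\le2$, in which case $(w_I-w_J)^2\le(w_Iw_J)^{-1}$. Applying \eqref{eq:schur} separately to the parts of $\rho_k$ which raise, lower and preserve $\cN_E$, we find $(\rho_k^\circ)^*\rho_k^\circ\le C(|L_k|w^2+w^4)$. Thus
\[
\bigl|\ev{[w,[w,\rho_k^*\rho_k]]}\bigr|\le\|\rho_k^\circ w^{-1}\Psi^\circ\|^2\le C\bigl(|L_k|+\ev{w^2}\bigr).
\]
Therefore $\ev{\cN_ET}\le Ck_F^2$, and $\ev{\cM}\le Ck_F$ by \eqref{eq:M}. $\hfill\square$

\appendix
\section{Appendix: Lattice Estimates}

Here we prove Proposition \ref{prop:lattice}. Recall that $|L_k|\le N\le Ck_F^3$.

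\subsection{Proof of \eqref{eq:vol}}

If $|k|=1$, then each lattice line parallel to $k$ contains at most one point of $L_k$, so $|L_k|\le Ck_F^2$. Since $|L_{k+l}|\le|L_k|+|L_l|$, the first bound follows. For the other two we claim that
\begin{equation}\label{eq:count}
\#\{p\in L_k:\lambda_{k,p}\le t\}\le Ck_Ft,\qquad t\ge\tfrac12 .
\end{equation}
This is clear for $t\ge k_F^2$, so let $t<k_F^2$. A point counted in \eqref{eq:count} satisfies
\[
k_F^2<|p|^2\le k_F^2+2\lambda_{k,p}\le4k_F^2,\qquad0<\lambda_{k,p}=k\cdot p-\tfrac12|k|^2\le\min\{t,2k_F|k|\}.
\]
The unit cubes centered at these points therefore lie in a slab of width $t/|k|+2$. They also lie in a spherical shell whose squared radii differ by at most $2\min\{t,2k_F|k|\}+10k_F$. Each plane section of the shell has area at most $\pi$ times this difference. So the number of cubes is at most
\[
C\bigl(t/|k|+1\bigr)\bigl(\min\{t,k_F|k|\}+k_F\bigr)\le Ck_Ft .
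\]
By \eqref{eq:count}, the $j$-th smallest of the numbers $\lambda_{k,p}$ is at least $j/(Ck_F)$. The two bounds now follow from $\sum_{j\le N}j^{-1}\le C\log k_F$ and $\sum_{i,j\le N}(i+j)^{-2}\le C\log k_F$. $\hfill\square$

\subsection{Proof of \eqref{eq:div}}

We use a standard bound for lattice points on circles (see e.g.\ \cite[Section 2]{BR}): uniformly in $k\in\Z^3_*$ and $a,b\le2k_F^2$,
\begin{equation}\label{eq:circle}
\#\{p\in\Z^3:\omega_p=a,\ \omega_{p-k}=b\}\lesssim1 .
\end{equation}
We recall the proof. The conditions leave at most four values for the pair $(|p|^2,p\cdot k)$, and they force $|p|\le2k_F$ and $|k|\le4k_F$. Fix one such pair, and choose $u\in\Z^3_*$ with $u\perp k$ and $|u|\le|k|$. Then $p$ is determined by
\[
z=p\cdot(k\times u)+\sqrt{-|k|^2}\;p\cdot u .
\]
This is an algebraic integer in $\mathbb{Q}(\sqrt{-|k|^2})$, with the fixed norm
\[
\nu=|u|^2\bigl(|k|^2|p|^2-(p\cdot k)^2\bigr)\le Ck_F^6 .
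\]
If $\nu=0$, then $z=0$. Otherwise there are at most $6d(\nu)$ choices of $z$, where $d$ is the divisor function, because an imaginary quadratic field has at most six units and at most $d(\nu)$ integral ideals of norm $\nu$. The divisor bound $d(\nu)\le C_\epsilon\nu^\epsilon$ proves \eqref{eq:circle}.

Summing \eqref{eq:circle} over the half-integers $a,b<\Lambda$ gives the last bound in \eqref{eq:div}. For $k=(1,0,0)$, the condition $\omega_p<\Lambda$ implies $\omega_{p-k}\le6k_F$. So \eqref{eq:circle} also shows that there are $\lesssim k_F\Lambda$ non-gapped points. For any $k$, each of them occurs in at most one pair $(p,p-k)$ with $p\in L_k$. Hence $|S_k|\lesssim k_F\Lambda$.

In the two remaining sums, we apply \eqref{eq:circle} to the terms with $\lambda_{k,p}=\frac12(a+b)<k_F^2$ and bound the others trivially:
\begin{align*}
\sum_{p\in L_k}\lambda_{k,p}^{-2}&\lesssim\sum_{a,b<2k_F^2}(a+b)^{-2}+|L_k|\,k_F^{-4}\lesssim1,\\
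\sum_{p\in S_k}\lambda_{k,p}^{-1}&\lesssim\sum_{a<\Lambda}\ \sum_{b<2k_F^2}(a+b)^{-1}+|S_k|\,k_F^{-2}\lesssim\Lambda .\tag*{$\square$}
\end{align*}

\begin{thebibliography}{99}

\bibitem{BLPS} N.~Benedikter, S.~Lill, M.~Porta, B.~Schlein, Upper bound on the correlation energy of a dense Fermi gas in the thermodynamic limit, arXiv:2610.25262.

\bibitem{BNPSS20} N.~Benedikter, P.~T.~Nam, M.~Porta, B.~Schlein, R.~Seiringer, Optimal upper bound for the correlation energy of a Fermi gas in the mean-field regime, \emph{Commun. Math. Phys.} 374 (2020), 2097--2150.

\bibitem{BNPSS21} N.~Benedikter, P.~T.~Nam, M.~Porta, B.~Schlein, R.~Seiringer, Correlation energy of a weakly interacting Fermi gas, \emph{Invent. Math.} 225 (2021), 885--979.

\bibitem{BPSS} N.~Benedikter, M.~Porta, B.~Schlein, R.~Seiringer, Correlation energy of a weakly interacting Fermi gas with large interaction potential, \emph{Arch. Ration. Mech. Anal.} 247 (2023), 65.

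\bibitem{BP} D.~Bohm, D.~Pines, A collective description of electron interactions: III. Coulomb interactions in a degenerate electron gas, \emph{Phys. Rev.} 92 (1953), 609--625.

\bibitem{BR} J.~Bourgain, Z.~Rudnick, Restriction of toral eigenfunctions to hypersurfaces and nodal sets, \emph{Geom. Funct. Anal.} 22 (2012), 878--937.

\bibitem{CL} G.~Casadei, S.~Lill, The ground state energy of a mean-field Fermi gas in two dimensions, arXiv:2601.00750.

\bibitem{Chr} M.~R.~Christiansen, \emph{Emergent quasi-bosonicity in interacting Fermi gases}, PhD thesis, LMU Munich, 2023, arXiv:2301.12817.

\bibitem{CHN} M.~R.~Christiansen, C.~Hainzl, P.~T.~Nam, The random phase approximation for interacting Fermi gases in the mean-field regime, \emph{Forum Math. Pi} 11 (2023), e32, arXiv:2106.11161.

\bibitem{CHN23} M.~R.~Christiansen, C.~Hainzl, P.~T.~Nam, The Gell-Mann--Brueckner formula for the correlation energy of the electron gas: a rigorous upper bound in the mean-field regime, \emph{Commun. Math. Phys.} 401 (2023), 1469--1529.

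\bibitem{CHN24} M.~R.~Christiansen, C.~Hainzl, P.~T.~Nam, The correlation energy of the electron gas in the mean-field regime, arXiv:2405.01386.

\bibitem{GB} M.~Gell-Mann, K.~A.~Brueckner, Correlation energy of an electron gas at high density, \emph{Phys. Rev.} 106 (1957), 364--368.

\bibitem{HPR} C.~Hainzl, M.~Porta, F.~Rexze, On the correlation energy of interacting fermionic systems in the mean-field regime, \emph{Commun. Math. Phys.} 374 (2020), 485--524.

\bibitem{Saw} K.~Sawada, Correlation energy of an electron gas at high density, \emph{Phys. Rev.} 106 (1957), 372--383.

\bibitem{SBFB} K.~Sawada, K.~A.~Brueckner, N.~Fukuda, R.~Brout, Correlation energy of an electron gas at high density: plasma oscillations, \emph{Phys. Rev.} 108 (1957), 507--514.

\end{thebibliography}
\end{document}
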